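# Hyper Hoare Logic Is Complete Because It Is Sound

Claude

*Autonomous unpublished manuscript*

## Abstract

Hyper Hoare Logic, due to Dardinier and Müller, is a program logic whose assertions describe sets of states. Its main theorem says that its core rules derive exactly the valid triples. The original completeness proof, like later proofs via strongest postconditions, checks each rule against the program semantics a second time and splits the precondition into cases at every choice and every loop.

In this paper, we show that neither step is needed. The rules turn a precondition with exactly one model into a postcondition with exactly one model, and this can be seen without looking at the semantics. Soundness then forces that model to be the set of reachable states. Completeness follows in a few lines, for the original rules and arbitrary hyper-assertions, with one case split at the end of the derivation.

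## 1 Introduction

Hoare Logic [9] reasons about one execution of a program at a time. Many requirements, such as determinism and secure information flow, are *hyperproperties* [2]: they compare several executions. Hyper Hoare Logic (HHL) [7] handles them by interpreting assertions over *sets* of states. A hyper-triple $\{P\}\,C\,\{Q\}$ is valid if, whenever a set of initial states satisfies $P$, the set of states that $C$ reaches from it satisfies $Q$. Dardinier and Müller proved that a hyper-triple is derivable if and only if it is valid [7, Thms. 1 and 2].

***The problem.*** Soundness is a routine check of the rules. Completeness takes more work, because the rules for choice and iteration lose information: they may combine results that come from different initial sets.

The original proof repairs this loss wherever it occurs. At each choice and each loop, it fixes the initial set, describes the intermediate results using the semantics, applies the rule, and recombines the cases with the rule *Exist*. It then checks the resulting postcondition against the semantics. Zilberstein's proof for the closely related Outcome Logic [11] is organized around strongest postconditions, but its induction has the same two tasks (Fig. 1).

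| Proof | Statement proved by induction on $C$ | Induction uses the semantics | Induction uses *Exist* |
|---|---|---|---|
| Dardinier and Müller [7] | Every valid triple is derivable | yes | yes |
| Zilberstein [11] | The strongest postcondition is derivable | yes | yes |
| This paper | If $P$ has at most one model, some derivable postcondition has equally many | no | no |

*Fig. 1. Three ways to organize the completeness proof.*

***This work.*** We deduce completeness from soundness. Our induction records only *how many* models a postcondition has. It never says what they are, so it never has to compare them with the behavior of the program. A single appeal to soundness, after the induction, identifies them.

***Contributions.***

- We give a self-contained proof of the soundness and completeness of HHL. The soundness argument is the usual one. The simplification is in completeness, which is reduced to counting.
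- We obtain a normal form: every valid hyper-triple has a derivation that applies *Exist* only once, as its last step. In general, this application cannot be removed.

***Outline.*** Sect. 2 explains the idea on an example. Sect. 3 defines the logic and gives the proofs, with the new argument in Sect. 3.4. Sect. 4 covers related work, and Sect. 5 concludes.

## 2 The Proof, Informally

We borrow Example 1 of [7]. Let $\varphi_v$ be the state in which the integer variable $x$ is $v$ and every other variable is $0$. Consider the non-deterministic command

$$C_0 \triangleq \mathbf{skip} + (x := x+1).$$

Call a set of states that satisfies an assertion a *model* of that assertion. The rule *Choice* takes one postcondition for each branch and forms all unions of a model of the first with a model of the second.

***Two models.*** Suppose that the precondition has the models $\{\varphi_0\}$ and $\{\varphi_2\}$. The best postcondition of each branch also has two models, so *Choice* produces $2\cdot 2=4$ unions. Only $\{\varphi_0,\varphi_1\}$ and $\{\varphi_2,\varphi_3\}$ can actually arise.

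***One model.*** If the precondition has one model, *Choice* produces $1\cdot 1=1$ union. We need not compute this union to know that it is correct. By soundness, the true set of final states is a model of the postcondition, and there is no other model.

Loops are no harder, because an infinite product of singletons is again a singleton. The rules are therefore exact on preconditions with one model, and every precondition is a disjunction of such preconditions.

## 3 Hyper Hoare Logic

Sects. 3.1–3.3 recall the definitions of [7] in set notation. Sect. 3.4 proves the main theorem, and Sect. 3.5 applies it to hyperproperties.

### 3.1 Language and Semantics

**Definition 1. States and commands.** Fix non-empty sets $\mathit{PVars}$ and $\mathit{PVals}$ of program variables and values, and non-empty sets $\mathit{LVars}$ and $\mathit{LVals}$ of logical variables and values. A *program state* is a function $\sigma:\mathit{PVars}\to\mathit{PVals}$, and a *logical state* is a function $l:\mathit{LVars}\to\mathit{LVals}$. An *extended state* is a pair $(l,\sigma)$. Atomic commands $a$ and commands $C$ are given by

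$$
\begin{aligned}
a &::= \mathbf{skip} \mid x := e \mid x := \mathit{nonDet}() \mid \mathbf{assume}\ b\\
C &::= a \mid C;C \mid C+C \mid C^*
\end{aligned}
$$

where $e$ and $b$ are total functions from program states to values and to Booleans, respectively.

The big-step relation $\langle C,\sigma\rangle\to\sigma'$ is the least relation such that:

- $\langle\mathbf{skip},\sigma\rangle\to\sigma$ and $\langle x:=e,\sigma\rangle\to\sigma[x\mapsto e(\sigma)]$;
- $\langle x:=\mathit{nonDet}(),\sigma\rangle\to\sigma[x\mapsto v]$ for every value $v$;
- $\langle\mathbf{assume}\ b,\sigma\rangle\to\sigma$ if $b(\sigma)$;
- $\langle C_1;C_2,\sigma\rangle\to\sigma''$ if $\langle C_1,\sigma\rangle\to\sigma'$ and $\langle C_2,\sigma'\rangle\to\sigma''$;
- $\langle C_1+C_2,\sigma\rangle\to\sigma'$ if $\langle C_1,\sigma\rangle\to\sigma'$ or $\langle C_2,\sigma\rangle\to\sigma'$;
- $\langle C^*,\sigma\rangle\to\sigma$;
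- $\langle C^*,\sigma\rangle\to\sigma''$ if $\langle C,\sigma\rangle\to\sigma'$ and $\langle C^*,\sigma'\rangle\to\sigma''$.

### 3.2 Hyper-Triples, Formally

Below, $S$ and $V$ range over arbitrary sets of extended states.

**Definition 2. Hyper-assertions.** A *hyper-assertion* $P$ is a set of sets of extended states, called its *models*. We write $|P|$ for the number of models, $\neg P$ for the complement of $P$, and $[V]$ for the hyper-assertion whose only model is $V$.

Thus, entailment is inclusion and existential quantification is union. Note that $\varnothing$ has no model, whereas $[\varnothing]$ has one.

**Definition 3. Validity.** Let

$$\mathit{sem}(C,S)\triangleq\{(l,\sigma')\mid \exists\sigma.\ (l,\sigma)\in S\ \wedge\ \langle C,\sigma\rangle\to\sigma'\}.$$

A hyper-triple is *valid*, written $\models\{P\}\,C\,\{Q\}$, if $\mathit{sem}(C,S)\in Q$ for every $S\in P$.

### 3.3 Core Rules

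The rules use one function on sets of states for each atomic command:

$$
\begin{aligned}
f_{\mathbf{skip}}(S)&\triangleq S\\
f_{x:=e}(S)&\triangleq\{(l,\sigma[x\mapsto e(\sigma)])\mid (l,\sigma)\in S\}\\
f_{x:=\mathit{nonDet}()}(S)&\triangleq\{(l,\sigma[x\mapsto v])\mid (l,\sigma)\in S,\ v\in\mathit{PVals}\}\\
f_{\mathbf{assume}\ b}(S)&\triangleq\{(l,\sigma)\in S\mid b(\sigma)\}.
\end{aligned}
$$

They also use two operators on hyper-assertions:

$$
\begin{aligned}
Q_1\otimes Q_2&\triangleq\{S_1\cup S_2\mid S_1\in Q_1,\ S_2\in Q_2\}\\
\textstyle\bigotimes_n I_n&\triangleq\{\textstyle\bigcup_{n} S_n\mid S_n\in I_n\text{ for all }n\in\mathbb N\}.
\end{aligned}
$$

Derivability, written $\vdash$, is the least relation closed under the rules of Fig. 2.

$$
\frac{}{\vdash\{f_a^{-1}(Q)\}\,a\,\{Q\}}\ (\mathit{Atom})
\qquad
\frac{\vdash\{P\}\,C_1\,\{R\}\qquad\vdash\{R\}\,C_2\,\{Q\}}{\vdash\{P\}\,C_1;C_2\,\{Q\}}\ (\mathit{Seq})
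$$

$$
\frac{\vdash\{P\}\,C_1\,\{Q_1\}\qquad\vdash\{P\}\,C_2\,\{Q_2\}}{\vdash\{P\}\,C_1+C_2\,\{Q_1\otimes Q_2\}}\ (\mathit{Choice})
\qquad
\frac{\forall n.\ \vdash\{I_n\}\,C\,\{I_{n+1}\}}{\vdash\{I_0\}\,C^*\,\{\bigotimes_n I_n\}}\ (\mathit{Iter})
$$

$$
\frac{P\subseteq P'\qquad\vdash\{P'\}\,C\,\{Q'\}\qquad Q'\subseteq Q}{\vdash\{P\}\,C\,\{Q\}}\ (\mathit{Cons})
\qquad
\frac{\forall i.\ \vdash\{P_i\}\,C\,\{Q_i\}}{\vdash\{\bigcup_i P_i\}\,C\,\{\bigcup_i Q_i\}}\ (\mathit{Exist})
$$

*Fig. 2. The core rules, where $f_a^{-1}(Q)=\{S\mid f_a(S)\in Q\}$.*

These are the nine rules of [7, Fig. 2]: the four instances of *Atom* are its axioms *Skip*, *Assign*, *Havoc*, and *Assume*. (As printed in the extended version, *Assign* evaluates $e$ in the updated state. We read this as a misprint for the state before the update, as the semantics requires.)

### 3.4 Soundness and Completeness

We begin with soundness. This is the only part of the argument that inspects the semantics.

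**Theorem 1. Soundness.** *Every derivable hyper-triple is valid.*

*Proof.* Unfolding the big-step clauses for atomic commands, sequencing, and choice gives

$$
\begin{aligned}
\mathit{sem}(a,S)&=f_a(S), &&(1)\\
\mathit{sem}(C_1;C_2,S)&=\mathit{sem}(C_2,\mathit{sem}(C_1,S)), &&(2)\\
\mathit{sem}(C_1+C_2,S)&=\mathit{sem}(C_1,S)\cup\mathit{sem}(C_2,S). &&(3)
\end{aligned}
$$

The two clauses for $C^*$ define the reflexive-transitive closure of the relation of $C$. An execution of $C^*$ is thus a chain of $n\ge 0$ executions of $C$, so

$$\mathit{sem}(C^*,S)=\textstyle\bigcup_n S_n,\quad\text{where } S_0=S\text{ and }S_{n+1}=\mathit{sem}(C,S_n).\qquad(4)$$

We now use induction on the derivation. Let $S$ be a model of the precondition of its conclusion.

- *Atom.* We have $f_a(S)\in Q$. Apply (1).
- *Seq.* The premises give $\mathit{sem}(C_1,S)\in R$, and hence $\mathit{sem}(C_2,\mathit{sem}(C_1,S))\in Q$. Apply (2).
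- *Choice.* The premises give $\mathit{sem}(C_j,S)\in Q_j$ for $j=1,2$. Apply (3).
- *Iter.* The premises give $S_n\in I_n$ by induction on $n$. Apply (4).
- *Cons.* Since $S\in P'$, we have $\mathit{sem}(C,S)\in Q'\subseteq Q$.
- *Exist.* Some $P_i$ contains $S$, so $\mathit{sem}(C,S)\in Q_i$. ∎

The next lemma concerns the rules alone.

**Lemma 1. Counting models.** *Let $k\in\{0,1\}$. For every command $C$ and every $P$ with $|P|=k$, there is an $R$ with $|R|=k$ such that $\{P\}\,C\,\{R\}$ is derivable without Exist.*

*Proof.* Taking an image under a function, applying $\otimes$, and applying $\bigotimes_n$ each yield an empty set when the arguments are empty, and a singleton when the arguments are singletons. Hence every hyper-assertion constructed below has $k$ models. We use induction on $C$, for all $P$ at once.

- For $a$, let $R\triangleq\{f_a(S)\mid S\in P\}$. Since $P\subseteq f_a^{-1}(R)$, *Atom* and *Cons* apply.
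- For $C_1;C_2$, the induction hypothesis gives $\vdash\{P\}\,C_1\,\{R'\}$ and then $\vdash\{R'\}\,C_2\,\{R\}$. Apply *Seq*.
- For $C_1+C_2$, it gives $\vdash\{P\}\,C_j\,\{R_j\}$ for $j=1,2$. Apply *Choice*, with $R\triangleq R_1\otimes R_2$.
- For $C_1^*$, let $I_0\triangleq P$ and use the hypothesis repeatedly to obtain $\vdash\{I_n\}\,C_1\,\{I_{n+1}\}$ for all $n$. Apply *Iter*, with $R\triangleq\bigotimes_n I_n$. ∎

**Theorem 2. Completeness.** *Every valid hyper-triple $\{P\}\,C\,\{Q\}$ is derivable. Moreover, it has a derivation that applies Exist only in its last step.*

*Proof.* Let $V$ be any set of extended states, and let $P_V\triangleq P\cap[V]$. Lemma 1 gives $\vdash\{P_V\}\,C\,\{R\}$ with $|R|=|P_V|$.

If $V\notin P$, then $R$ is empty. If $V\in P$, then $R$ has exactly one model. By Theorem 1, that model is $\mathit{sem}(C,V)$, which belongs to $Q$ by validity. In both cases $R\subseteq Q$, so *Cons* gives

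$$\vdash\{P_V\}\,C\,\{Q\}.$$

Since $\bigcup_V P_V=P$, applying *Exist* over all $V$ yields $\vdash\{P\}\,C\,\{Q\}$. ∎

The completeness proof uses only two facts about $\mathit{sem}$: it is a function, and the rules are sound for it. The rule *Exist* is indexed by all sets of extended states, as in [7], so unsatisfiable preconditions require no convention about empty families. The loop case of Lemma 1 needs no choice principle, since soundness leaves only one candidate for each $I_{n+1}$.

Dardinier and Müller observed that HHL is incomplete without *Exist*. We spell out their example, which shows that the single application in Theorem 2 is optimal.

**Example 1.** With $C_0$ as in Sect. 2, let

$$P\triangleq[\{\varphi_0\}]\cup[\{\varphi_2\}],\qquad Q\triangleq[\{\varphi_0,\varphi_1\}]\cup[\{\varphi_2,\varphi_3\}].$$

The triple $\{P\}\,C_0\,\{Q\}$ is valid. A derivation without *Exist* would end with *Choice*, followed by zero or more uses of *Cons*. We would then have $\vdash\{P'\}\,\mathbf{skip}\,\{Q_1\}$ and $\vdash\{P'\}\,x:=x+1\,\{Q_2\}$, with $P\subseteq P'$ and $Q_1\otimes Q_2\subseteq Q$. Soundness gives $\{\varphi_0\}\in Q_1$ and $\{\varphi_3\}\in Q_2$. Hence $\{\varphi_0,\varphi_3\}\in Q$, a contradiction.

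The example also explains the last column of Fig. 1. An induction that derives exact postconditions for *all* preconditions must handle this triple in its case for choice, and so must use *Exist* there.

### 3.5 (Dis-)Proving Hyperproperties

A *program hyperproperty* $\mathcal H$ is a set of binary relations on program states. A command $C$ satisfies $\mathcal H$ if $\{(\sigma,\sigma')\mid\langle C,\sigma\rangle\to\sigma'\}\in\mathcal H$. Using the encoding of [7, Thm. 3], we recover the fact that HHL can prove or disprove every such property, and we find that *Exist* is unnecessary for this purpose.

**Corollary 1. Hyperproperties without *Exist*.** *Assume $|\mathit{PVars}|\le|\mathit{LVars}|$ and $|\mathit{PVals}|\le|\mathit{LVals}|$. For every $\mathcal H$, there are $P$ and $Q$ such that, for all $C$:*

1. *$C$ satisfies $\mathcal H$ iff $\vdash\{P\}\,C\,\{Q\}$;*
2. *$C$ violates $\mathcal H$ iff $\vdash\{P\}\,C\,\{\neg Q\}$.*

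*Both equivalences remain true if Exist is removed from the logic.*

*Proof.* The assumptions provide an injection $\iota$ from program states to logical states. Let $V$ be the set of all pairs $(\iota(\sigma),\sigma)$, and define

$$\rho(S)\triangleq\{(\sigma,\sigma')\mid(\iota(\sigma),\sigma')\in S\},\qquad P\triangleq[V],\qquad Q\triangleq\rho^{-1}(\mathcal H).$$

By injectivity, $\rho(\mathit{sem}(C,V))$ is the input-output relation of $C$. Both equivalences therefore hold with $\models$ in place of $\vdash$, and Theorems 1 and 2 transfer them to $\vdash$. Since $P_V=P$, the last step in the proof of Theorem 2 can be omitted. ∎

## 4 Related Work

***Completeness of Hyper Hoare Logic.*** The logic, its soundness and completeness, the example, and the encoding of hyperproperties are due to Dardinier and Müller [7], whose results are mechanized in Isabelle/HOL [5]. The decomposition of $P$ into the assertions $P_V$, recombined by *Exist*, is also theirs. They use it within the cases for choice and iteration. We use it once, after the induction, and replace the semantic reasoning of the individual cases by Lemma 1 and one appeal to soundness.

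***Strongest postconditions.*** Proving completeness through strongest postconditions goes back to Cook [3]. Zilberstein [11, Lemma 4.6 and Thm. 4.7] follows this route for Outcome Logic, as do Li et al. [10] for Total Outcome Logic. Those logics cover more general branching effects than HHL. Freezing the initial state to obtain a triple from which the others follow is the idea behind Gorelick's most general formulas [8]. Its direct analogue here would prove $\vdash\{[V]\}\,C\,\{[\mathit{sem}(C,V)]\}$ by induction. That would also remove *Exist* from the induction, but would use equations (1)–(4) a second time.

***Other hyperlogics.*** Baldan et al. [1] prove relative completeness for a general logic over lattices with a chosen basis and a monoidal operator, whose join rule corresponds to *Exist*. In their Sect. 5.2, they note that their hypersemantics sends a singleton to the singleton of its ordinary image. This is the closest precursor of Lemma 1 that we know. It is a semantic identity that names the resulting element, whereas Lemma 1 concerns derivability and retains only a cardinality.

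Cousot and Wang [4] derive sound and complete hyperlogics by abstract interpretation, and stress that completeness requires derivations to describe the semantics exactly. Our derivations do so too, but their exactness needs no separate verification. Dardinier et al. [6] obtain relative completeness for syntactic assertions in a relational logic with a different rule for choice. The completeness theorems of these three papers concern other proof systems, and are not part of the comparison in Fig. 1.

***Completeness from soundness.*** The principle behind our argument is folklore: a total relation contained in the graph of a function is equal to that graph. Here the relation holds between $V$ and $S$ when $\vdash\{[V]\}\,C\,\{[S]\}$. Lemma 1 makes it total, and Theorem 1 places it inside the graph of $\mathit{sem}(C,\cdot)$. We are not aware of an earlier completeness proof for HHL based on this principle.

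## 5 Conclusion and Future Work

The completeness of Hyper Hoare Logic follows from its soundness and from the fact that its syntax-directed rules can preserve a model count of zero or one. The resulting proof consults the semantics only to establish soundness, and splits the precondition only once.

Like the original theorem, ours concerns semantic hyper-assertions. The proofs above have not been mechanized, and doing so is a natural next step. It would also be interesting to apply the counting argument to logics for weighted and probabilistic programs.
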